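\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Rn}{{{\mathbb R}^n}}
\newcommand{\E}{{\mathcal E}}

\begin{document}
\title[Center of mass --- a short proof]{A short proof of well-posedness for Weinberger's center of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laugesen's existence, uniqueness and continuous dependence theorems for the radially weighted center of mass are given short, self-contained proofs. Uniqueness and continuous dependence both follow from one algebraic identity, with no use of convexity or uniform convergence.
\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection*{Motivation}
Weinberger's method \cite{W56} for bounding eigenvalues of the Laplacian begins by moving the origin so that certain trial functions have mean zero. For a radial weight $g$ and a finite measure $\mu$ on $\Rn$, this step amounts to finding a point $x$ with
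\begin{equation} \label{eq:center}
\int_\Rn g(|x+y|) \frac{x+y}{|x+y|} \, d\mu(y) = 0 .
\end{equation}
When $g(r)=r$, the point $-x$ is the ordinary barycenter and has an explicit formula. For other weights no formula is available, and Laugesen \cite{L} gave general conditions under which a solution exists, is unique, and varies continuously with $\mu$. The purpose of this note is to prove his results more simply.

\subsection*{Overview of results}
Theorem~\ref{th:compact} is the main theorem of \cite{L}, on compactly supported measures. Theorem~\ref{th:finite} treats arbitrary finite measures, and Theorem~\ref{th:signed} signed ones. All three are obtained at full strength, and the continuous dependence statements need fewer hypotheses than in \cite{L}. The proofs use only calculus and dominated convergence.

\subsection*{Methods}
Write $V(x)$ for the left side of \eqref{eq:center}. A zero of $V$ is found by minimizing an energy, which then plays no further role. When $g$ is increasing, expanding a scalar product shows that
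\[
\big(V(x)-V(x')\big)\cdot(x-x') \geq 0
\]
and identifies the case of equality. Uniqueness can be read off from that case. For continuous dependence, we compress the zeros of the approximating fields into the unit ball, take a limit point, and apply the inequality at the single point so obtained. Zeros that might escape to infinity are handled by the same computation as those that stay bounded.

\subsection*{Prior results}
Weinberger \cite{W56} obtained existence from Brouwer's fixed point theorem. The minimization argument that we use instead appears in Brasco and Franzina \cite[Lemma 7.1]{BF13} and, under the hypothesis $\int_0^\infty g = \infty$, in Freitas and Laugesen \cite[Proposition 2]{FL}. For unbounded supports we use the renormalized energy of \cite{L}. Both this renormalization and the condition that $\mu$ not lie in a line have older counterparts for the spatial median \cite{K87,MD87}.

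The closest precedent for our uniqueness proof is due to Bucur and Henrot \cite[Lemmas 5 and 6]{BH19}, who used monotonicity of $V$ for Weinberger's weight and Lebesgue measure on a domain. There the case of equality affects only a null set, whereas for general measures it decides the matter. Identities like \eqref{eq:identity} below are familiar from the theory of the $p$-Laplacian, and the equality property we extract is known in optimization as paramonotonicity \cite{I98}.

Continuous dependence is proved in \cite{L} by combining strict convexity of the energies with their locally uniform convergence. The standard lemmas on minimizers of convex functions \cite[Lemmas 1 and 2]{HP} also pass through uniform convergence. For the conformal center of mass, Girouard, Nadirashvili and Polterovich \cite{GNP09} deduced continuity from uniqueness by working with the vector field; see the account in \cite[Section 4]{Lh}. The idea of passing to the limit in a monotonicity inequality at a fixed test point is Minty's \cite{M62}.

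\subsection*{Summary of what is new}
Existence for compactly supported measures is proved in the known way, which takes only a few lines. The simplifications are in the remaining steps.
\begin{itemize}[nosep]
\item One identity replaces the analysis of strict convexity of the kernel.
\item Continuous dependence uses only pointwise convergence of the fields. No equicontinuity, uniform convergence or a priori bound on the centers is needed.
\item One application of dominated convergence replaces the four lemmas used in \cite{L} for unbounded supports and signed measures.
\end{itemize}
The tools are classical, as credited above. The contribution is the short proof assembled from them, and in particular the choice of test point in part (c).

\section{\bf Results}

Throughout, $n \geq 1$ and $g:[0,\infty)\to\R$ is continuous with $g(0)=0$. ``Increasing'' means nondecreasing. Except in Theorem~\ref{th:signed}, the measures $\mu,\mu_1,\mu_2,\dots$ are nonnegative Borel measures on $\Rn$ of finite, nonzero total mass. Weak convergence is tested against bounded continuous functions.

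Define a continuous vector field $v$ on $\Rn$ by $v(r\alpha)=g(r)\alpha$ for $r\geq 0$ and $|\alpha|=1$, and put
\[
V(x)=\int_\Rn v(x+y)\,d\mu(y), \qquad V_k(x)=\int_\Rn v(x+y)\,d\mu_k(y).
\]
These integrals make sense when the measures have compact support or $g$ is bounded. Equation \eqref{eq:center} says $V(x)=0$. The two alternative hypotheses for uniqueness are:
\begin{enumerate}[label=(\roman*)]
\item $g$ is strictly increasing;
\item $g$ is increasing and positive on $(0,\infty)$, and $\mu(\Rn\setminus L)>0$ for every line $L$.
\end{enumerate}

\begin{theorem}[Compactly supported measures] \label{th:compact}
Let $\mu$ have compact support.

\noindent (a) [Existence] If $\int_0^\rho g(r)\,dr\to\infty$ as $\rho\to\infty$, then $V$ has a zero.

\noindent (b) [Uniqueness] Under either (i) or (ii), $V$ has exactly one zero.

\noindent (c) [Continuous dependence] Assume $g$ is increasing and $V$ has exactly one zero $x_c$. Let $\mu_k\to\mu$ weakly, with the supports of all the $\mu_k$ contained in one compact set. Then each $V_k$ has a zero $x_k$, and $x_k\to x_c$ however these zeros are chosen.
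\end{theorem}

By part (b), the first assumption in part (c) holds under (i) or (ii). Hence Theorem~\ref{th:compact} contains \cite[Theorem 1]{L}, where (i) or (ii) is required of $\mu$ and of every $\mu_k$. It also covers cases such as $g(r)=\min(r,1)$ and $\mu=\delta_0$, in which the zero is unique although both (i) and (ii) fail.

For bounded weights, the conditions on the supports can be removed. The next two results contain Theorems 4 and 5 of \cite{L}. Write $g(\infty)=\lim_{r\to\infty}g(r)$ when the limit exists.

\begin{theorem}[Arbitrary finite measures] \label{th:finite}
Let $g$ be bounded.

\noindent (a) [Existence] If $g(\infty)$ exists and is positive, then $V$ has a zero.

\noindent (b) [Uniqueness] Under either (i) or (ii), $V$ has exactly one zero.

\noindent (c) [Continuous dependence] Assume $g$ is increasing and $V$ has exactly one zero $x_c$. Let $\mu_k\to\mu$ weakly. Then each $V_k$ has a zero $x_k$, and $x_k\to x_c$ however these zeros are chosen.
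\end{theorem}

\begin{theorem}[Signed measures] \label{th:signed}
If $\mu$ is a finite signed Borel measure with $\mu(\Rn)>0$, and $0<g(\infty)<\infty$, then $V$ has a zero.
\end{theorem}

\section{\bf Proof of Theorem~\ref{th:compact} --- compactly supported measures} \label{sec:compact}

\subsection*{Part (a) --- Existence}
Let $G(r)=\int_0^r g(s)\,ds$. The function $x\mapsto G(|x|)$ has gradient $v$, including at the origin since $G(r)=o(r)$ as $r \to 0$. Define
\begin{equation} \label{eq:energy}
\E(x)=\int_\Rn \big(G(|x+y|)-G(|y|)\big)\,d\mu(y).
\end{equation}
The integrand vanishes at $x=0$, and its $x$-gradient $v(x+y)$ is continuous and is bounded for $x$ in any ball and $y$ in the support of $\mu$. Hence $\E$ is finite and continuously differentiable, with $\nabla\E=V$. As $|x|\to\infty$, we have $G(|x+y|)\to\infty$ uniformly for $y$ in the support, and so $\E(x)\to\infty$. Thus $\E$ has a minimum point, at which $V=0$.

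\subsection*{Part (b) --- Uniqueness}
The following lemma serves for both this part and the next.

\begin{lemma}[Monotonicity] \label{le:mono}
If $g$ is increasing, then
\begin{equation} \label{eq:mono}
\big(V(x)-V(x')\big)\cdot(x-x')\geq 0, \qquad x,x'\in\Rn .
\end{equation}
Equality forces $v(x+y)=v(x'+y)$ for $\mu$-almost every $y$, and hence $V(x)=V(x')$.
\end{lemma}

\begin{proof}
Let $a=r\alpha$ and $b=s\beta$, where $r,s\geq0$ and $|\alpha|=|\beta|=1$. Multiplying out gives
\begin{equation} \label{eq:identity}
\big(v(a)-v(b)\big)\cdot(a-b)=\big(g(r)-g(s)\big)(r-s)+\big(sg(r)+rg(s)\big)(1-\alpha\cdot\beta).
\end{equation}
Both terms on the right are nonnegative. If the first vanishes, then $g(r)=g(s)$. If the second vanishes as well, then either $\alpha=\beta$ or $g(r)=g(s)=0$, and in each case $v(a)=v(b)$. Now take $a=x+y$ and $b=x'+y$ and integrate with respect to $\mu$.
\end{proof}

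Under (i) or (ii), the weight $g$ is increasing and positive on $(0,\infty)$, so part (a) provides a zero. Suppose $x\neq x'$ are both zeros. By Lemma~\ref{le:mono}, for $\mu$-almost every $y$ the distinct points $x+y$ and $x'+y$ have the same image under $v$. Because $v(a)$ is a positive multiple of $a$, these two points lie on one ray from the origin, at different radii where $g$ takes the same value. That rules out (i). It also places $\mu$-almost every $y$ on the line through $-x$ and $-x'$, which rules out (ii).

\subsection*{Part (c) --- Continuous dependence}
The weight $g$ is increasing, and is not identically zero since $V$ has only one zero. So part (a) provides zeros $x_k$ of the $V_k$. Also
\begin{equation} \label{eq:pointwise}
V_k(z)\to V(z) \qquad \text{for each } z\in\Rn ,
\end{equation}
by weak convergence applied to $v(z+\cdot)$ times a continuous cutoff that equals $1$ on the supports of all the measures.

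The points
\[
w_k=\frac{x_k-x_c}{1+|x_k-x_c|}
\]
lie in the unit ball, and it suffices to show that their only limit point is $0$. Suppose $w_k\to w$ along a subsequence, and let $z=x_c+w$. Since $V_k(x_k)=0$, inequality \eqref{eq:mono} for $V_k$ gives
\[
0 \;\geq\; V_k(z)\cdot\frac{x_k-z}{1+|x_k-x_c|}
\;=\; V_k(z)\cdot\big(w_k-(1-|w_k|)w\big)
\;\longrightarrow\; |w|\,V(z)\cdot w .
\]
Thus $V(z)\cdot w\leq0$, that is, $\big(V(z)-V(x_c)\big)\cdot(z-x_c)\leq0$. By the equality case of Lemma~\ref{le:mono}, $V(z)=V(x_c)=0$. Therefore $z=x_c$, and so $w=0$. \qed

\section{\bf Proof of Theorems~\ref{th:finite} and~\ref{th:signed} --- unbounded support and signed measures}

\subsection*{Part (a) --- Existence}
We prove Theorem~\ref{th:signed}, which includes Theorem~\ref{th:finite}(a). The weight is continuous with a finite limit, so $M=\sup|g|$ is finite. Since $|v|\leq M$, the energy \eqref{eq:energy} is again finite and continuously differentiable, with $\nabla\E=V$. The quotient
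\[
\frac{G(|x+y|)-G(|y|)}{|x|}
\]
is bounded in absolute value by $M$. For each $y$ it tends to $g(\infty)$ as $|x|\to\infty$, because $G(r)/r\to g(\infty)$. Dominated convergence, applied to the positive and negative parts of $\mu$, yields
\[
\frac{\E(x)}{|x|}\to g(\infty)\,\mu(\Rn)>0 \qquad \text{as } |x|\to\infty .
\]
Hence $\E$ has a minimum point, at which $V=0$.

\subsection*{Parts (b) and (c) --- Uniqueness and continuous dependence}
Here $\mu$ is nonnegative, and $g$ is bounded, increasing and not identically zero. So $0<g(\infty)<\infty$, and part (a) provides zeros of $V$ and of each $V_k$. The convergence \eqref{eq:pointwise} holds because $v(z+\cdot)$ is bounded and continuous. Parts (b) and (c) of Section~\ref{sec:compact}, including Lemma~\ref{le:mono}, used compact support only to define the fields and to obtain these two facts. They therefore apply word for word. \qed

\end{document}
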